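\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tv}{\tilde v}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\so}{{\mathcal S_0}}
\newcommand{\cC}{\mathcal C}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bD}{\bar\Delta}
\newcommand{\Ric}{\overline{\operatorname{Ric}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The inverse mean curvature flow in ARW spaces]{The inverse mean
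curvature flow in ARW spaces---a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gerhardt's convergence theorem for the inverse mean
curvature flow in asymptotically Robertson-Walker spacetimes. The maximum
principle controls the height, the gradient and the speed of the leaves, each in
a single step, and one energy inequality then bounds the derivatives of all
orders. The evolution equation of the second fundamental form is not needed. The
$C^3$ transition from big crunch to big bang follows by a parity argument.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Gerhardt showed in \cite{imcf} that, under suitable conditions at the
singularity, the inverse mean curvature flow (IMCF) foliates a future end of a
cosmological spacetime. In \cite{arw}, see also \cite[Chapter~7]{book}, he
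determined the asymptotic shape of the leaves when the singularity is modelled on
that of a Robertson-Walker space, and he continued the rescaled flow through the
singularity. We shall prove these two results of \cite{arw}, under the same
hypotheses, by a much shorter argument.

\begin{definition}
Let $N$ be a cosmological spacetime of dimension $n+1$, i.e., $N$ is globally
hyperbolic, has a compact Cauchy hypersurface $\so$, and satisfies the timelike
convergence condition. We call $N$ \emph{asymptotically Robertson-Walker} (ARW)
if it has a future end $N_+=[a,b)\times\so$ with future directed time function
$\tau=x^0$ and metric
\begin{equation}\label{metric}
d\breve s^2=e^{2\tilde\psi}\{-d\tau^2+\s_{ij}(\tau,x)dx^idx^j\},\qquad
\tilde\psi=f(\tau)+\psi(\tau,x),
\end{equation}
such that the following holds as $\tau\to b$.

(i) For some Riemannian metric $\bar\s$ on $\so$, both $\psi$ and $\s-\bar\s$
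tend to zero uniformly, together with all their derivatives in space and time.

(ii) We have $f'<0$, $f\to-\infty$, and
\begin{equation}\label{mass}
\abs{f'}^2e^{2\tg f}\to m>0,\qquad\text{where }\tg=\tfrac12(n+\omega-2)>0
\end{equation}
for some $\omega\in\mathbb R$.

(iii) The function $\mu=f''+\tg\abs{f'}^2$ has a finite limit, and
\begin{equation}\label{symbol}
\abs{\mu^{(k)}}+\abs{f^{(k)}}\le c_k\abs{f'}^k\qquad\forall\,k\ge1.
\end{equation}
\end{definition}

Let $M_0\subset N_+$ be a closed spacelike hypersurface whose mean curvature
$\breve H$ with respect to the past directed normal $\breve\nu$ is positive. By
the main theorem of \cite{imcf}, the flow
\begin{equation}
\dot x=-\breve H^{-1}\breve\nu
\end{equation}
starting at $M_0$ has a smooth solution with $\breve H>0$ for all $t\ge0$, and its
leaves foliate the future of $M_0$. (The barrier and volume decay conditions
required there hold because $e^{\tilde\psi}\breve H=-nf'+o(1)$ on the slices
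$\{\tau=\text{const}\}$.) Thus
\begin{equation}\label{exist}
M(t)=\graph u(t,\cdot),\qquad\lim_{t\to\infty}\inf_\so u(t,\cdot)=b.
\end{equation}
This existence result is also the starting point of \cite{arw}, and it is the only
result about the flow that we take over. Put $\ga=\tg/n$.

\begin{thm}[{\cite[Theorem 0.3]{arw}}]\label{main}
\textup{(i)} The number $b$ is finite. If $\tau$ is normalized by $b=0$, then
$\tilde u=ue^{\ga t}$ satisfies
\begin{equation}
-c_2\le\tilde u\le-c_1<0
\end{equation}
and has a limit $\tilde u_\infty$ in $C^\infty(\so)$ as $t\to\infty$.

\textup{(ii)} The induced metrics of the leaves, viewed as metrics on $\so$,
satisfy
\begin{equation}
e^{\frac2nt}\breve g_{ij}\to(\tg^2m)^{\frac1{\tg}}
(-\tilde u_\infty)^{\frac2{\tg}}\bar\s_{ij}\qquad\text{in }C^\infty(\so).
\end{equation}

\textup{(iii)} Their second fundamental forms satisfy
\begin{equation}
\breve H^{-1}\abs{\breve h^j_i-\tfrac1n\breve H\delta^j_i}\le ce^{-2\ga t},\qquad
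\abs{\breve h^j_i-\tfrac1n\breve H\delta^j_i}\le ce^{-\frac1{2n}(n+\omega-4)t},
\end{equation}
the second inequality being a decay estimate when $n+\omega-4>0$.
\end{thm}

In \cite{arw} the constant in (ii) is misprinted as $(\tg m)^{1/\tg}$. The
computation there leads to the value above, which is also the one stated in
\cite{kroener}. The transition from big crunch to big bang is formulated and
proved in Section~\ref{S:transition}.

The proof in \cite{arw} reaches the optimal decay rates of $u$, of its gradient
and of the second fundamental form in stages, passing through boundedness or
slower rates, and then estimates the derivatives of the second fundamental form
recursively. Kr\"oner's extension to other curvature functions \cite{kroener}
follows the same plan. We use instead that $w=\log(-\tilde u)$ solves an equation
of the form
\begin{equation}
\partial_tw=\ga(1-q^{-1}),\qquad q=1+e^{-2\ga t}(\ga e^{2w}\bD w+\cdots),
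\end{equation}
where $\bD$ is the Laplacian of $\bar\s$. Suppose that $w$ and $Dw$ are bounded and
that $q\to1$. Then this is a small perturbation of a quasilinear heat equation whose
diffusion coefficient is integrable in time, and Gronwall's lemma bounds every
Sobolev norm of $w$. Each of the three suppositions follows directly from the
maximum principle, without any curvature bound.

The conformal setting and the evolution equations of Section~\ref{S:evolution} are
those of \cite{arw}; we derive them again in the form we need. The equation for the
gradient function goes back to Bartnik \cite{bartnik} and Ecker and Huisken
\cite{eh}. Logarithmic graph functions, and speed estimates involving the support
function, are familiar from expanding flows in Euclidean space
\cite{cg90,urbas,hi}. Energy estimates based on interpolation are the method of
Moser \cite{moser} and Hamilton \cite{hamilton}. The simplification comes from the
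test functions in Lemmas~\ref{L:gradient} and~\ref{L:speed}, which make that method
applicable.

\section{Notations and definitions}

Quantities with a breve refer to the metric \eqref{metric}. Otherwise the
ambient metric is $\bar g=-d\tau^2+\s_{ij}dx^idx^j$, with connection $\bn$ and
Ricci tensor $\Ric$. On a spacelike graph $M$, the symbols $\nabla$, $\Delta$,
$\norm\cdot$ refer to the induced metric $g$. On $\so$, the symbols $D$, $\bD$,
$\abs\cdot$ and all Sobolev norms refer to $\bar\s$, and lower indices on $u$ and
$w$ denote $D$-derivatives. The letter $c$ stands for positive constants
independent of $t$.

Set $u^i=\s^{ij}u_j$, $v=(1-u^iu_i)^{1/2}$ and $\tv=v^{-1}$. The induced metric and
the past directed normal are given by
\begin{equation}
g_{ij}=\s_{ij}-u_iu_j,\qquad g^{ij}=\s^{ij}+\tv^2u^iu^j,\qquad\nu=-\tv(1,u^i),
\end{equation}
and we have
\begin{equation}\label{split}
\partial_\tau=-\tv\nu-\nabla u,\qquad p:=\norm{\nabla u}^2=\tv^2-1.
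\end{equation}
The second fundamental form $A=(h_{ij})$ is defined by $\bn_X\nu=AX$, and $H$ is its
trace. For a function $G$ on $N_+$, the Gau{\ss} formula and the Codazzi equation
yield
\begin{equation}\label{gauss}
\nabla^2G=\bn^2G+\nu(G)A,\qquad\dive A=dH+\Ric(\nu,\cdot)
\end{equation}
on $TM$. Under a normal variation $\dot x=-z\nu$,
\begin{equation}\label{variation}
\dot\nu=-\nabla z,\qquad\dot H=-\Delta z+\big(\norm A^2+\Ric(\nu,\nu)\big)z.
\end{equation}
A dot denotes the derivative along the normal flow, and $\partial_t$ the derivative
at a fixed point of $\so$.

We use the maximum principle in the following standard form. If $\Theta$ is smooth,
then $\max_{M(t)}\Theta$ is locally Lipschitz in $t$, and for a.e.\ $t$ its
derivative equals $\dot\Theta=\partial_t\Theta$ at any point where the maximum is
attained. Since the flow is smooth on compact time intervals, all estimates need
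only be proved for large $t$.

\section{The evolution problem}\label{S:evolution}

We first record what the assumptions say about $f$.

\begin{lem}\label{L:f}
The number $b$ is finite, so let $b=0$. Then $e^{\tg f}/\abs\tau\to\tg\sqrt m$ and
\begin{equation}\label{beta}
\tg\tau f'=1+\tau^2\beta(\tau),
\end{equation}
where $\beta$ converges as $\tau\to0$ and $(\tau\partial_\tau)^k\beta$ is bounded for
every $k$. In particular,
\begin{equation}\label{fprime}
nf'=\frac1{\ga\tau}+O(\abs\tau),\qquad nf''=-\frac1{\ga\tau^2}+O(1).
\end{equation}
\end{lem}

\begin{proof}
The positive function $\rho=e^{\tg f}$ satisfies $\rho\to0$ and, by \eqref{mass},
$\rho'\to-\tg\sqrt m$. Hence $b$ is finite and $\rho/\abs\tau\to\tg\sqrt m$. Since
$(\tau\rho'-\rho)'=\tg\tau\mu\rho$, l'H\^opital's rule shows that
$(\tau\rho'-\rho)/\tau^3$ converges, and so does
$\beta=(\tau\rho'-\rho)/(\tau^2\rho)$. Differentiating \eqref{beta} gives
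\begin{equation}
\tau\beta'=\tg\mu-3\beta-\tau^2\beta^2.
\end{equation}
All $(\tau\partial_\tau)^k\mu$ are bounded by \eqref{symbol}, so the bounds for $\beta$
follow by induction. Finally, \eqref{fprime} follows from \eqref{beta} and
$f''=\mu-\tg\abs{f'}^2$.
\end{proof}

Call a tensor field on $N_+$ \emph{flat} if it and all its derivatives are
$O(\abs\tau^k)$ for every $k$. By Taylor's formula, $\psi$ and $\s-\bar\s$ are flat.
Hence so is the difference between $\bn$ and the connection of $-d\tau^2+\bar\s$.

Let $\phi=n\tilde\psi$. The conformal change gives
\begin{equation}\label{conformal}
e^{\tilde\psi}\breve h^j_i=h^j_i+\nu(\tilde\psi)\delta^j_i,\qquad
F:=e^{\tilde\psi}\breve H=H+\nu(\phi)>0,
\end{equation}
and the flow becomes $\dot x=-F^{-1}\nu$. Thus $\dot u=\tv/F$ and $\partial_tu=v/F$.
In terms of
\begin{equation}
\e=e^{-2\ga t},\qquad w=\log(-u)+\ga t,\qquad q=-\ga u\tv F>0,
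\end{equation}
the last equation reads
\begin{equation}\label{scalar}
\partial_tw=\ga(1-q^{-1}).
\end{equation}

To compute $q$, apply \eqref{gauss} to $G=\tau-u(x)$, which vanishes on $M(t)$ and
has $\nu(G)=-v$. We obtain
\begin{equation}\label{hij}
vh_{ij}=-u_{ij}+E_{ij},
\end{equation}
where $E_{ij}$ is a polynomial in $Du$ with flat coefficients evaluated at $(u,x)$.
Therefore $vF=-g^{ij}u_{ij}-nf'+E$ with
$E=g^{ij}E_{ij}-n(\partial_\tau\psi+u^i\psi_i)$. Inserting \eqref{beta}, $u_i=uw_i$
and $\tv^2=1+\tv^2u^iu_i$, we find
\begin{equation}\label{q}
q=1+u^2\tv^2\big\{\ga g^{ij}(w_{ij}+w_iw_j)+\s^{ij}w_iw_j+\beta(u)-\ga u^{-1}E\big\}.
\end{equation}

Next, define
\begin{equation}
L=F^2\frac d{dt}-\Delta-\spd{\nabla\phi}{\nabla\,\cdot\,},\qquad
B=\norm A^2+\frac p{\ga u^2}.
\end{equation}
At a spatial maximum of a function $\Theta$ we have $F^2\dot\Theta\le L\Theta$.

\begin{lem}\label{L:evolution}
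With constants depending only on $N_+$,
\begin{align}
u^{-1}Lu&=\frac{1-2q}{\ga u^2}+O(\tv^2),\label{Lu}\\
F\,L(F^{-1})&=-B-\frac1{\ga u^2}+O(\tv^2),\label{LF}\\
\tv^{-1}L\tv&=-B+O\big(u^2(1+B)\big).\label{Lv}
\end{align}
\end{lem}

\begin{proof}
The tensors $\bn^2\tau$, $\bn^3\tau$, $\bn^2\phi-nf''d\tau^2$ and
$\Ric-\operatorname{Ric}_{\bar\s}$ are flat. In the Riemannian metric $d\tau^2+\s$, the
normal and the unit tangent vectors of $M(t)$ have length at most $\sqrt2\,\tv$. These
two facts control all error terms below.

By \eqref{gauss} and \eqref{split},
\begin{equation}
\Delta u=-\tv H+O(u^2\tv^2),\qquad
\spd{\nabla\phi}{\nabla u}=-\partial_\tau\phi-\tv\nu(\phi).
\end{equation}
Hence $Lu=2\tv F+nf'+O(u^2\tv^2)$, and \eqref{fprime} gives \eqref{Lu}.

For $z=F^{-1}$, the formulas \eqref{variation} and \eqref{conformal} yield
\begin{equation}
-F^2\dot z=\dot F=-\Delta z-\spd{\nabla\phi}{\nabla z}
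+\big(\norm A^2+(\Ric-\bn^2\phi)(\nu,\nu)\big)z.
\end{equation}
The last bracket equals $\norm A^2-nf''\tv^2+O(\tv^2)$, which proves \eqref{LF}.

Finally, differentiating $\tv=-\nu(\tau)$ we get
\begin{equation}\label{Dv}
\spd{\nabla\tv}X=-A(\nabla u,X)-\bn^2\tau(\nu,X).
\end{equation}
Write $\equiv$ for equality up to $O\big(u^2\tv^2(\norm A+\tv)\big)$. We have
$F\le c(\norm A+\tv/\abs u)$ and $\norm{\nabla\phi}\le c\tv/\abs u$, and the factors
$1/\abs u$ are absorbed by the flat tensors. So \eqref{gauss}, \eqref{variation} and
\eqref{Dv} imply
\begin{equation}
\begin{aligned}
\Delta\tv&\equiv\norm A^2\tv-\spd{\nabla H}{\nabla u}-\Ric(\nu,\nabla u),\\
\spd{\nabla\phi}{\nabla\tv}&\equiv-A(\nabla\phi,\nabla u),\\
F^2\dot{\tv}&\equiv-\spd{\nabla F}{\nabla u}
=-\spd{\nabla H}{\nabla u}-\bn^2\phi(\nu,\nabla u)-A(\nabla\phi,\nabla u).
\end{aligned}
\end{equation}
Consequently
\begin{equation}
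L\tv\equiv-\norm A^2\tv+(\Ric-\bn^2\phi)(\nu,\nabla u)
\equiv-\norm A^2\tv+nf''\tv p+\operatorname{Ric}_{\bar\s}(\nu,\nabla u).
\end{equation}
The last term is $O(\tv p)$, because the spatial parts of $\nu$ and $\nabla u$ have
lengths $\sqrt p$ and $\tv\sqrt p$. By \eqref{fprime},
$\tv^{-1}L\tv=-B+O(p+u^2\norm A^2+u^2\tv^2)$. Since $p\le\ga u^2B$, this is
\eqref{Lv}.
\end{proof}

\section{Lower order estimates}

\begin{lem}\label{L:height}
The function $w$ is bounded. In particular, $c^{-1}\e\le u^2\le c\e$.
\end{lem}

\begin{proof}
By \eqref{q} there is a constant $c_0$ such that $q\le1+c_0u^2$ at spatial maxima of
$w$, and $q\ge1-c_0u^2$ at spatial minima. For large $t$ we have $c_0u^2<1$ by
\eqref{exist}, so $\Theta_\pm=w\pm\frac12c_0u^2$ have the same spatial extremal points
as $w$. From \eqref{scalar} we obtain
\begin{equation}
\partial_t\Theta_\pm=\ga\Big(1-\frac{1\pm c_0u^2}q\Big).
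\end{equation}
Hence $\max\Theta_+$ does not increase and $\min\Theta_-$ does not decrease.
\end{proof}

\section{\texorpdfstring{$C^1$}{C1}-estimates}

The two terms of $B$ together dominate the two main terms of $F$. This gives the
optimal gradient estimate at once.

\begin{lem}\label{L:gradient}
We have $p\le c\e$, and hence $\abs{Dw}\le c$.
\end{lem}

\begin{proof}
Consider a spatial maximum of
\begin{equation}
Z=p\,\tv^{2\tg}e^{2\ga t},
\end{equation}
which is also a maximum of $\tv$. If $p\le u^2$ at this point, then $Z\le c$.
Otherwise $B\ge1/\ga$, and \eqref{Lv} gives
\begin{equation}
F^2\,\dot{\tv}/\tv\le-(1-c\e)B.
\end{equation}
On the other hand, by \eqref{conformal}, \eqref{fprime} and the Cauchy-Schwarz
inequality,
\begin{equation}
F^2\le(1+c\e)\Big(\sqrt n\,\norm A+\frac{\tv}{\ga\abs u}\Big)^2
\le(1+c\e)\Big(n+\frac{\tv^2}{\ga p}\Big)B.
\end{equation}
For large $t$ we conclude
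\begin{equation}
\frac d{dt}\log Z=2\ga+2\ga\Big(n+\frac{\tv^2}{\ga p}\Big)\frac{\dot{\tv}}{\tv}\le c\e.
\end{equation}
Since $\e$ is integrable, $Z$ is bounded. The bound for $Dw$ follows from
$\s^{ij}w_iw_j\le p/u^2$.
\end{proof}

We turn to the time derivative. In the equation for $\log q$ the curvature terms
cancel to leading order, and the remainder can be absorbed by adding $\log\tv$.

\begin{lem}\label{L:speed}
As $t\to\infty$, $q$ tends to $1$ uniformly.
\end{lem}

\begin{proof}
Let $\Theta_\pm=\pm\log q+\log\tv$, and note that
\begin{equation}
\log q=\log\ga+\log(-u)+\log\tv-\log F^{-1}.
\end{equation}
By Lemma~\ref{L:gradient} and \eqref{Dv}, $\norm{\nabla w}^2$ and
$\norm{\nabla\log\tv}^2$ are $O(1+\e B)$. At a spatial maximum of $\Theta_\pm$ we have
$\nabla\log F=-\nabla w-(1\pm1)\nabla\log\tv$, so the same is true of
$\norm{\nabla\log F}^2$. Since $L\log z=z^{-1}Lz+\norm{\nabla\log z}^2$ for $z>0$,
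Lemma~\ref{L:evolution} gives at this point
\begin{equation}
L\log q=\frac{2(1-q)}{\ga u^2}+O(1+\e B),\qquad L\log\tv=-B+O(1+\e B).
\end{equation}
For large $t$ the term $-B$ absorbs the errors $O(\e B)$. Dividing by
$F^2=q^2/(\ga u\tv)^2$, we obtain
\begin{equation}
\dot\Theta_\pm\le2\ga\tv^2q^{-2}\big(\pm(1-q)+c\e\big).
\end{equation}

Fix $\eta>0$ and recall that $0\le\log\tv\to0$. If $t$ is large and
$\max\Theta_\pm\ge\eta$, then at a maximum point $\pm\log q\ge\eta/2$, and therefore
\begin{equation}\label{drop}
\dot\Theta_\pm\le-\ga q^{-2}\abs{1-q}.
\end{equation}
It follows first that $\Theta_\pm$ is bounded from above. At the points in question
$q$ thus stays in a compact subset of $(0,\infty)\setminus\{1\}$, and the right-hand
side of \eqref{drop} is less than a negative constant. Hence
$\pm\log q\le\Theta_\pm\le\eta$ everywhere for large $t$.
\end{proof}

\section{Higher order estimates}

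Let $K$ be a bound for $\abs w+\abs{Dw}$. We now regard $(t,x,w,Dw)$ as independent
variables, with $\abs w+\abs{Dw}\le K$ and $t\ge t_0$, and put $u=-e^{w-\ga t}$,
$Du=uDw$. Here $t_0$ is so large that $u>a$ and $u^iu_i\le\frac12$ in this range, and
that $q\ge\frac12$ along the flow. A smooth function or tensor depending on these
variables is called \emph{admissible} if its partial derivatives of all orders are
bounded and it converges uniformly as $t\to\infty$.

On functions of $u$, the derivatives $\partial_w$ and $\partial_t$ act as constant
multiples of $\tau\partial_\tau$. So $\beta(u)$ is admissible by Lemma~\ref{L:f}, and
so is every flat tensor divided by a power of $u$. As $u^2=\e e^{2w}$, the same holds
for
\begin{equation}\label{adm}
\e^{-1}(\tv^2-1),\qquad\e^{-1}(\s^{ij}-\bar\s^{ij}),\qquad
\e^{-1}(g^{ij}-\bar\s^{ij}),\qquad u^{-1}E.
\end{equation}
Thus \eqref{q} takes the form
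\begin{equation}\label{P}
q=1+\e P,\qquad P=\ga e^{2w}\bD w+\e a^{ij}w_{ij}+a_0,
\end{equation}
with admissible $a^{ij}$ and $a_0$.

For a tensor field $T$ on $\so$ and $0<i<k$, the Gagliardo-Nirenberg inequality
\cite[Corollary~12.6]{hamilton} states that
$\norm{D^iT}_{L^{2k/i}}\le c\norm T_{L^\infty}^{1-i/k}\norm{D^kT}_{L^2}^{i/k}$.
Combined with H\"older's inequality it gives, for $r\ge1$,
\begin{equation}\label{GN}
\big\lVert\,\abs{D^{k_1}T}\cdots\abs{D^{k_r}T}\,\big\rVert_{L^2}
\le c\norm T_{L^\infty}^{r-1}\norm T_{H^k},\qquad k_1+\dots+k_r\le k.
\end{equation}

\begin{thm}\label{T:higher}
For every $k$, $\abs{D^kw}$ is bounded independently of $t$.
\end{thm}

\begin{proof}
Fix $l\ge1$ and let $W_k=1+\norm w_{H^k}$. Denote by $\mathcal O_k$ any finite sum of
products $D^{k_1}(Dw)\cdots D^{k_r}(Dw)$ with bounded coefficients, where $r\ge0$ and
$k_1+\dots+k_r\le k$. By \eqref{GN} with $T=Dw$,
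\begin{equation}
\norm{\mathcal O_k}_{L^2}\le cW_{k+1}.
\end{equation}
The $k$-th spatial derivative of an admissible coefficient, evaluated along $w$, is
of type $\mathcal O_k$. Hence \eqref{P} yields
\begin{equation}
\norm P_{H^{2l}}\le cW_{2l+2},\qquad
\bD^lP=\ga e^{2w}\bD^{l+1}w+\e\,\mathcal O_{2l+1}+\mathcal O_{2l}.
\end{equation}
For the second relation, note that the first derivative falling on $e^{2w}$ produces
only the bounded factor $Dw$.

With $z=q-1=\e P$, equation \eqref{scalar} reads $\partial_tw=\ga(z-z^2/q)$. Every
term in a derivative of $z^2/(1+z)$ is a bounded function times at least two factors
$D^iz$, $i\ge0$. So \eqref{GN} with $T=z$ gives
\begin{equation}
\norm{z^2/q}_{H^{2l}}\le c\norm z_{L^\infty}\norm z_{H^{2l}}
\le c\e\norm{q-1}_{L^\infty}W_{2l+2}.
\end{equation}
In view of Lemma~\ref{L:speed} we have shown that, as $t\to\infty$,
\begin{equation}
\bD^l\partial_tw=\ga\e\big(\ga e^{2w}\bD^{l+1}w+R\big),\qquad
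\norm R_{L^2}\le o(1)W_{2l+2}+cW_{2l+1}.
\end{equation}

Let $I=1+\norm{D\bD^lw}_{L^2}^2$ and $J=\norm{\bD^{l+1}w}_{L^2}$. Since $w$ is bounded,
the $L^2$-estimates for $\bD$ give $W_{2l+1}^2\le cI$ and $W_{2l+2}\le c(1+J)$.
Integrating by parts, we find for large $t$
\begin{equation}
\begin{aligned}
\tfrac12I'&=-\int_\so\bD^{l+1}w\;\bD^l\partial_tw\\
&\le\ga\e\big(-\ga e^{-2K}J^2+o(1)J(1+J)+cJ\sqrt I\,\big)\le c\e I.
\end{aligned}
\end{equation}
As $\e$ is integrable, $I$ is bounded. Since $l$ was arbitrary, the Sobolev embedding
theorem completes the proof.
\end{proof}

\section{Convergence of \texorpdfstring{$\tilde u$}{the rescaled flow}}

Let $\cC$ be the class of smooth tensor fields on $\so$, depending on $t\ge t_0$,
whose derivatives of all orders in $(t,x)$ are bounded and which converge uniformly
as $t\to\infty$. The Arzel\`a-Ascoli theorem, applied to the time translates, shows
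that all derivatives then converge uniformly as well. So $\cC$ is closed under
differentiation as well as under sums and products.

\begin{lem}\label{L:C}
The functions $w$, $P$ and $\e^{-1}\partial_tw$ belong to $\cC$, and so does every
admissible coefficient evaluated along $w$.
\end{lem}

\begin{proof}
By Theorem~\ref{T:higher} and the equation $\partial_tw=\ga\e P/(1+\e P)$, all
derivatives of $w$ are bounded, by induction on the number of time derivatives. The
equation also gives $\abs{\partial_tw}\le c\e$, so $w$ converges. Thus $w\in\cC$, and the
other claims follow from the chain rule and \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) This follows from Lemmas~\ref{L:f}, \ref{L:height} and~\ref{L:C}, since
$\tilde u=-e^w$.

(ii) By Lemma~\ref{L:f}, $\chi=\tg f-\log\abs\tau$ tends to $\log(\tg\sqrt m)$ and
satisfies $\tau\chi'=\tau^2\beta$, so $\chi(u)$ is admissible. Moreover,
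\begin{equation}\label{scale}
e^{\frac2nt}e^{2f(u)}=e^{\frac2{\tg}(\chi(u)+w)}.
\end{equation}
Hence $e^{\frac2nt}\breve g_{ij}=e^{\frac2{\tg}(\chi(u)+w)}e^{2\psi}(\s_{ij}-u_iu_j)$
belongs to $\cC$ and has the stated limit.

(iii) We have $\norm A\le ce^{-\ga t}$ by \eqref{hij} and Theorem~\ref{T:higher}.
Furthermore, $F^{-1}=-\ga u\tv/q\le ce^{-\ga t}$, and $e^{-\tilde\psi}\le ce^{t/n}$ by
\eqref{scale}. Both estimates now follow from
\begin{equation}
\breve h^j_i-\tfrac1n\breve H\delta^j_i=e^{-\tilde\psi}\big(h^j_i-\tfrac1nH\delta^j_i\big),
\qquad\breve H=e^{-\tilde\psi}F,
\end{equation}
because $\ga-\frac1n=\frac1{2n}(n+\omega-4)$.
\end{proof}

\begin{rem}
The later note \cite{note} asserts that $\tilde u_\infty$ is constant. This is not part
of Theorem~\ref{main}, and it does not follow from the present hypotheses; compare the
non-round limits in hyperbolic space found in \cite{hw}.

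Indeed, let $\so$ be a flat torus, $\psi=0$, $\s=\bar\s$ and $e^{\tg f}=-\tau$. Then
$\beta=E=0$. The timelike convergence condition holds, since the Ricci tensor of
\eqref{metric} takes the value $(n-1)(\abs{f'}^2-f'')p-nf''>0$ on $(\nu,\nu)$. Fix a
non-constant $w_0\in C^\infty(\so)$ and start the flow at $u=-\lambda e^{w_0}$. For small
$\lambda>0$ this graph is spacelike with $q>0$. The proof of Lemma~\ref{L:height}, with
$c_0=0$, gives $u^2\le c\lambda^2\e$, where $c$ is independent of $\lambda$. By
\eqref{q}, we have $q\le1+c\lambda^2\e$ at spatial maxima of $w-w_0$, and
$q\ge1-c\lambda^2\e$ at spatial minima. So \eqref{scalar} yields
$\abs{w-w_0-\log\lambda}\le c\lambda^2$ for all $t$, and $\tilde u_\infty$ is not constant
when $\lambda$ is small.
\end{rem}

\section{Transition from big crunch to big bang}\label{S:transition}

Let $\hat N$ be the mirror image of $N_+$ under $\tau\mapsto-\tau$, time oriented by
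increasing $\tau$, so that it has a big bang at $\tau=0$. Together with the slice
$\{0\}\times\so$, the two spacetimes form the manifold $[a,-a]\times\so$. The mirror
image of the flow is an IMCF in $\hat N$. Write the flow in $N_+$ as
$(x^0(t,\xi),x^i(t,\xi))$, $\xi\in\so$, and combine the two flows by setting
\begin{equation}
y(s,\xi)=\begin{cases}
(x^0,x^i)(t,\xi),&s=-\ga^{-1}e^{-\ga t},\\
(-x^0,x^i)(t,\xi),&s=\ga^{-1}e^{-\ga t}.
\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 8.1]{arw}}]\label{T:transition}
The map $y$ extends across $s=0$ to a $C^3$-diffeomorphism from
$(-\ga^{-1},\ga^{-1})\times\so$ onto the open region between $M_0$ and its mirror
image, and $s$ is a time function on this region.
\end{thm}

The class $C^3$ is optimal in general \cite{rw}. The proof rests on the following
observation.

\begin{lem}\label{L:odd}
Suppose that $z$ and $\zeta=\e^{-1}\partial_tz$ belong to $\cC$. Then $sz$, regarded as
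a function of $(s,x)$ for $s<0$, extends across $s=0$ as a $C^3$ function that is odd
in $s$.
\end{lem}

\begin{proof}
Since $s\partial_s=-\ga^{-1}\partial_t$ and $\e=\ga^2s^2$, we have
$\partial_sz=-\ga s\zeta$. Putting $\zeta_1=\partial_t\zeta-3\ga\zeta\in\cC$, we obtain
\begin{equation}
\partial_s(sz)=z-\ga s^2\zeta,\qquad\partial_s^2(sz)=s\zeta_1,\qquad
\partial_s^3(sz)=\zeta_1-\ga^{-1}\partial_t\zeta_1.
\end{equation}
As $s\uparrow0$, the $s$-derivatives of $sz$ of orders $1$ and $3$ therefore converge
in $C^\infty(\so)$, and those of orders $0$ and $2$ converge to zero in
$C^\infty(\so)$. So the odd extension is of class $C^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:transition}]
For $s<0$, the definition of $w$ and the flow equation $\dot x^i=\tv F^{-1}u^i$ give
\begin{equation}
u=\ga se^w,\qquad\frac{dx^i}{ds}=\ga^2sY^i,\qquad Y^i=e^{2w}\tv^2q^{-1}\s^{ij}w_j.
\end{equation}
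By \eqref{adm}, \eqref{P} and Lemma~\ref{L:C}, $Y^i-e^{2w}\bar\s^{ij}w_j\in\e\,\cC$ and
$\partial_tw\in\e\,\cC$. So Lemma~\ref{L:odd} applies to $e^w$ and to $Y$, and both $u$
and the vector field $\ga^2sY$ have odd extensions of class $C^3$.

The flow $X(s,\xi)$ of the extended vector field, with $X=(x^i)$ for $s<0$, is of
class $C^3$. It is a diffeomorphism of the compact manifold $\so$ for each $s$, and it
is even in $s$ by uniqueness. Hence
\begin{equation}
y(s,\xi)=\big(u(s,X(s,\xi)),X(s,\xi)\big)
\end{equation}
on both sides of the singularity. By \eqref{scalar}, $\partial_su=\ga e^w/q$ is
positive, also in the limit $s\to0$. Thus $y$ is the composition of the
$C^3$-diffeomorphisms $(s,\xi)\mapsto(s,X(s,\xi))$ and $(s,x)\mapsto(u(s,x),x)$. The
level sets of $s$ are spacelike graphs for the conformal metric $\bar g$, extended
by reflection, and $s$ increases towards the future. So $s$ is a time function.
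\end{proof}

\end{document}
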